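\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\V}{{\bf V}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\M}{{\cal M}}
\newcommand{\N}{{\cal N}}
\newcommand{\F}{{\cal F}}
\newcommand{\A}{{\cal A}}
\newcommand{\gd}{{\mathfrak d}}
\newcommand{\gr}{{\mathfrak r}}
\newcommand{\nc}{{\mathfrak{nc}}}
\newcommand{\cov}{{\bf cov}}
\newcommand{\non}{{\bf non}}
\newcommand{\cof}{{\bf cof}}
\newcommand{\add}{{\bf add}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\suc}{{\rm suc}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
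\newtheorem{remark}[theorem]{Remark}

\title{The size of forcing notions which add no Cohen real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
This paper asks how small a forcing notion can be if it adds reals but no
Cohen real. Ros{\l}anowski and Shelah \cite{RS1} proved that $\p$ adds a Cohen
real in each of the following cases:
\begin{description}
\item[(I)] $\p$ is ccc, adds an unbounded real, and $\|\p\|<\cov(\M)$;
\item[(II)] $\p$ is atomless and $\sigma$-linked, and
${\bf MA}_{\|\p\|}(\sigma\mbox{-centered})$ holds, that is,
$\|\p\|<{\mathfrak p}$.
\end{description}
Further results of this kind were derived from forcing axioms in \cite{RS1},
by Zapletal \cite{Za} and by Shelah and Zapletal \cite{SZ1}. Those axioms all
imply $\|\p\|<\cov(\M)$, and we know of no earlier bound going beyond
$\cov(\M)$.

Let $\nc$ be the least size of a forcing notion which adds an unbounded real
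and no Cohen real. In Section 2 we remove the chain condition from (I) and
raise its bound, proving in ZFC that
\[\nc\geq\max(\gd,\gr)\]
(see \ref{lower}). In Section 3 we prove a converse (see \ref{upper}). For
instance, if the continuum is below $\aleph_\omega$ then
\[\max(\gd,\gr)\ \leq\ \nc\ \leq\ \max(\gd,\gr,\non(\M)),\]
and so the lower bound is the exact value whenever
$\non(\M)\leq\max(\gd,\gr)$.

In Section 4 we turn to (II). We show that every atomless Maharam algebra has
density at least $\cof(\M)$ (see \ref{maharam}). It follows that
${\mathfrak p}$ in (II) can be replaced by
\[\max\bigl(\gd,\min(\gr,\non(\M))\bigr),\]
and in particular by $\gd$ or by $\cov(\N)$ (see \ref{linked}).

In Section 5 we show that neither $\non(\M)$ nor $\non(\N)$ can serve as the
bound in (I) or (II). This decides the question for every cardinal of
Cicho\'n's diagram (see \ref{cichon}). We do not obtain a formula for $\nc$
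valid in all models: the value is left undetermined when
$\max(\gd,\gr)<\non(\M)$, and when the covering assumption of \ref{exact}
fails.
\medskip

\noindent{\bf Notation:} As in \cite{RS1}, a stronger condition is the greater
one and $\|X\|$ is the cardinality of $X$. Boolean algebras carry their usual
order. Phrases such as ``$\p$ adds a Cohen real'' and ``$\p$ adds no Cohen
real'' mean that every condition forces this.

$\M$ and $\N$ are the meager and null ideals, $\gd$ is the dominating number,
and $\gr$ is the reaping number, the least size of a family of infinite
subsets of $\omega$ such that no single set splits all its members. We use
Cicho\'n's diagram, the equality $\cof(\M)=\max(\gd,\non(\M))$ and the
inequality $\cov(\N)\leq\gr$; see \cite{BaJu}, \cite{Bl}.

For a tree $T$ of finite sequences and $s\in T$, let $T(n)$ be the $n$-th level
of $T$, let $T_s$ be the tree of nodes comparable with $s$, and let
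$\suc_T(s)=\{a:s\conc a\in T\}$. Trees are nonempty. The node $s$ is {\em
splitting} if $\suc_T(s)$ is infinite, and $T\subseteq\omega^{<\omega}$ is
{\em superperfect} if every node has a splitting extension in $T$. Strictly
increasing sequences of integers are identified with their ranges.

\section{Adding a Cohen real}
As in \cite{RS1}, the Cohen real is read off by a monotone map. Here the map is
built without a generic filter. The counting of intervals in the second case
below is an oscillation argument of the kind used by Veli\v ckovi\'c and Woodin
\cite{VW}.

\begin{proposition}
\label{map}
Let ${\cal T}$ be a family of fewer than $\max(\gd,\gr)$ superperfect trees of
strictly increasing sequences. There is a map $h$ from finite strictly
increasing sequences to $\omega^{<\omega}$ such that
\begin{enumerate}
\item if $t$ extends $s$ then $h(t)$ extends $h(s)$,
\item for each $T\in{\cal T}$ there is $\nu\in\omega^{<\omega}$ with
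$(\forall\rho\supseteq\nu)(\exists t\in T)(\rho\subseteq h(t))$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\sc Case 1:} $\|{\cal T}\|<\gr$.

Let ${\cal X}$ consist of the sets $\suc_T(s)$, for $T\in{\cal T}$ and
splitting $s\in T$. Then $\|{\cal X}\|<\gr$. So we can inductively choose
$A_i\subseteq\omega\setminus\bigcup_{j<i}A_j$ splitting all the sets
$X\setminus\bigcup_{j<i}A_j$, $X\in{\cal X}$. Add the unused integers to $A_0$.
Fix an enumeration $\langle\rho_i:i<\omega\rangle$ of $\omega^{<\omega}$, put
$w(n)=\rho_i$ for $n\in A_i$, and let
\[h(\langle n_0,\ldots,n_{k-1}\rangle)=w(n_0)\conc\cdots\conc w(n_{k-1}).\]
If $s$ is a splitting node of $T$ then $w$ maps $\suc_T(s)$ onto
$\omega^{<\omega}$. Hence $\nu=h(s)$ is as required.
\medskip

\noindent{\sc Case 2:} $\|{\cal T}\|<\gd$.

Call a family of nonempty finite subsets of $\omega$ {\em large} if it has
members with arbitrarily large minima.

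\begin{claim}
\label{partition}
Given fewer than $\gd$ large families, there is a partition of $\omega$ into
finite intervals such that, for each of the families, infinitely many of the
intervals include a member of it.
\end{claim}

\noindent{\em Proof of the claim:} For each family $\A$ take an increasing
function $g$ with $g(m)>m$ such that $[m,g(m)]$ includes a member of $\A$, for
all $m$. Choose $0=i_0<i_1<\ldots$ so that $k\mapsto i_k$ is not eventually
dominated by any of the functions $k\mapsto g^k(k)$, where $g^k$ is the $k$-th
iterate. If we had $i_{k+1}\leq g(i_k)$ for all $k\geq k_0$, then
$i_k\leq g^{k-k_0}(i_{k_0})\leq g^k(k)$ for all large $k$. So
$g(i_k)<i_{k+1}$ infinitely often, and the intervals $[i_k,i_{k+1})$ work. The
claim is proved.
\medskip

For $T\in{\cal T}$ and a splitting node $s\in T$, the family
\[\A_{T,s}=\{t\setminus s: t\mbox{ is a splitting node of $T$ properly
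extending }s\}\]
is large. Let ${\cal I}$ be a partition given by \ref{partition} for these
families. For a nonempty finite set $a$, let $e(a)+1$ be the number of
intervals of ${\cal I}$ which meet $a$. Then every family
\[\A_{T,s,j}=\{a\in\A_{T,s}:e(a)=j\}\qquad(j<\omega)\]
is large. Indeed, starting from $s$ we may pass $j+1$ times to a longer
splitting node, each time adding only elements of one new, arbitrarily late,
interval of ${\cal I}$. Let ${\cal J}$ be a partition given by \ref{partition}
for the families $\A_{T,s,j}$.

The intervals of ${\cal J}$ cut a finite set $s$ into nonempty pieces
$a_0<\ldots<a_{l-1}$. Put $c(s)=\langle e(a_0),\ldots,e(a_{l-1})\rangle$, and
let $h(s)$ be $c(s)$ with its last term, if any, removed. Extending $s$ can
alter only the last of its pieces, so (1) holds.

Let $s$ be a splitting node of $T\in{\cal T}$ and let $j<\omega$. Some interval
of ${\cal J}$ lying entirely above $s$ includes a member of $\A_{T,s,j}$. This
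gives a splitting node $t$ extending $s$ with $c(t)=c(s)\conc j$. Iterating,
we get (2) with $\nu=c(s)$.
\end{proof}

\begin{theorem}
\label{lower}
If $\p$ adds an unbounded real and $\|\p\|<\max(\gd,\gr)$, then $\p$ adds a
Cohen real.
\end{theorem}

\begin{proof}
Let $\dot x$ be a name for a strictly increasing function which is unbounded
over $\V$. For $q\in\p$ let $T^q$ be the tree of those $s$ for which some
condition stronger than $q$ forces that $s$ is an initial segment of $\dot x$.
This tree is superperfect. Otherwise $(T^q)_s$ would be finitely branching for
some $s\in T^q$, and some condition would force $\dot x$ to be a branch of it,
hence bounded.

Apply \ref{map} to $\{T^q:q\in\p\}$ and let $\dot c$ name
$\bigcup_n h(\dot x\rest n)$. Suppose that $q\in\p$ and that
$D\subseteq\omega^{<\omega}$ is dense. Take $\nu$ for $T^q$, then $\rho\in D$
extending $\nu$, and then $t\in T^q$ with $\rho\subseteq h(t)$. Some $q'\geq q$
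forces that $\dot x$ extends $t$, and so forces $\rho\subseteq\dot c$. Thus
$\dot c$ is forced to extend a member of every dense set from $\V$. So it is
infinite and Cohen over $\V$.
\end{proof}

\section{A small forcing notion without Cohen reals}
We will restrict Miller's forcing \cite{Mi} to an elementary submodel. Two
known results are needed. By Shelah \cite[\S2]{Sh:420}, for uncountable
$\kappa$ there is a stationary subset of $[\kappa]^{\aleph_0}$ of size
$\cf([\kappa]^{\aleph_0},\subseteq)$. By Fremlin \cite{Fr1} (see also
\cite{BHH}), the ideal of nowhere dense subsets of $\omega^\omega$ has
cofinality $\cof(\M)$. We use the latter in the following form.

\begin{lemma}
\label{dense}
Every countable partial order $Q$ has a family of at most $\cof(\M)$ dense
subsets such that each open dense subset of $Q$ includes one of them.
\end{lemma}

\begin{proof}
First let $D\subseteq\omega^{<\omega}$ be open dense. The set
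$\{s\conc 0^\omega:s\notin D\}$ is nowhere dense, since it misses the basic
open set $[t\conc 1]$ for each $t\in D$. If $C$ is a closed nowhere dense set
including it, then $\{t:[t]\cap C=\emptyset\}$ is dense and included in $D$. So
Fremlin's theorem gives the lemma for $\omega^{<\omega}$.

In general, take $e:\omega^{<\omega}\setminus\{\langle\rangle\}\to Q$ such that
the values $e(\langle i\rangle)$ list $Q$ and, for nonempty $s$, the values
$e(s\conc i)$ list $\{q:q\geq e(s)\}$. Preimages of open dense sets under $e$
are open dense, and images of dense sets are dense.
\end{proof}

\begin{theorem}
\label{upper}
Suppose that $\max(\cof(\M),\gr)\leq\kappa=\cf([\kappa]^{\aleph_0},\subseteq)$.
Then there is a forcing notion $\p$ of size at most $\kappa$ which adds an
unbounded real and forces that every member of $2^\omega$ lies in a closed null
set coded in $\V$. In particular $\p$ adds no Cohen real, and $\nc\leq\kappa$.
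\end{theorem}

\begin{proof}
Let $\chi$ be a large regular cardinal. Choose an increasing chain
$\langle M_i:i<\omega_1\rangle$ of elementary submodels of ${\cal H}(\chi)$ of
size $\kappa$, and surjections $\pi_i:\kappa\to M_i$, so that
$\kappa+1\subseteq M_0$ and $\langle\pi_j:j\leq i\rangle\in M_{i+1}$. Put
$M=\bigcup_i M_i$. Every member of $M$ of size at most $\kappa$ is a subset of
$M$.

\begin{claim}
\label{refine}
Let $R\in M$ be a partial order, let $p\in R\cap M$, and let $f_k:R\to R$
$(k<\omega)$ be members of $M$. Let $D_n$ $(n<\omega)$ be open dense subsets of
$R\cap M$, not necessarily in $M$. Then $M$ contains a countable $Q\subseteq R$
and a sequence $\langle E_n:n<\omega\rangle$ such that $p\in Q$, $Q$ is closed
under all $f_k$, and $E_n$ is a dense subset of $Q$ included in $D_n$.
\end{claim}

\noindent{\em Proof of the claim:} By Shelah's theorem and elementarity there
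is a stationary set $\Sigma\subseteq[\omega_1\times\kappa]^{\aleph_0}$ with
$\Sigma\subseteq M$. The map $\pi(i,\alpha)=\pi_i(\alpha)$ is onto $M$, so
$\{\pi[x]:x\in\Sigma\}$ is stationary in $[M]^{\leq\aleph_0}$. Each such
$\pi[x]$ belongs to $M$, because $x$ involves only boundedly many
$i<\omega_1$. Hence there is a countable $N\in M$ such that $Q=N\cap R$
contains $p$, is closed under all $f_k$, and has every $D_n\cap Q$ as a dense
subset.

Order $\omega\times Q$ as a disjoint sum of copies of $Q$. A family given by
\ref{dense} for this order can be found in $M$, and is then a subset of $M$. So
the open dense set $\{(n,q):q\in D_n\cap Q\}$ includes a dense set $E\in M$.
Put $E_n=\{q:(n,q)\in E\}$. The claim is proved.

\begin{claim}
\label{converge}
For any countably many sequences $\langle y^k_n:n<\omega\rangle$ $(k<\omega)$
in $2^\omega$, there is an infinite $X\subseteq\omega$ in $M$ along which they
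all converge.
\end{claim}

\noindent{\em Proof of the claim:} (Compare the bounds on the $\sigma$-reaping
number in \cite{Br}.) Let $R=([\omega]^\omega,\supseteq)$, and let
$\langle Z_m:m<\omega\rangle$ list the sets $\{n:y^k_n(i)=0\}$, $k,i<\omega$.
Let $D_m$ consist of those $X\in R\cap M$ which $Z_m$ does not split. As
$\gr\leq\kappa$, for each $X\in R\cap M$ the model $M$ includes a reaping
family of subsets of $X$. So $D_m$ is open dense in $R\cap M$. Apply
\ref{refine}. Working in $M$, choose $X_0\supseteq X_1\supseteq\ldots$ with
$X_m\in E_m$, and an infinite $X$ almost included in every $X_m$. No $Z_m$
splits $X$, which proves the claim.
\medskip

Let $\p$ be the set of superperfect subtrees of $\omega^{<\omega}$ which belong
to $M$, smaller trees being stronger. If $t\in T\in\p$ then $T_t\in\p$. Hence
the usual density argument shows that the common branch of the trees in the
generic filter is unbounded over $\V$.

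Suppose that $T\in\p$ and that $\dot c$ is a name for a member of $2^\omega$.
Apply \ref{refine} to the order of all superperfect trees, the condition $T$,
the operations $S\mapsto S_t$ (the identity if $t\notin S$), and the sets
\[D_n=\{S\in\p:S\mbox{ decides }\dot c\rest n\}.\]
Working in $M$, choose for $\sigma\in\omega^{<\omega}$ a tree
$S^\sigma\in E_{\lh(\sigma)}$ and a splitting node $t_\sigma$ of $S^\sigma$ so
that $S^{\langle\rangle}\subseteq T$ and
\[S^{\sigma\conc i}\subseteq (S^\sigma)_{t_\sigma\conc n},\quad
\mbox{where $n$ is the $i$-th element of }\suc_{S^\sigma}(t_\sigma).\]
Note that $t_{\sigma\conc i}$ then extends $t_\sigma\conc n$. Let
$h(\sigma)\in 2^{\lh(\sigma)}$ be the initial segment of $\dot c$ decided by
$S^\sigma$. The map $h$ is monotone, though it need not belong to $M$.

Put $y_{\sigma,n}=\bigcup_k h(\sigma\conc n\conc 0^k)$. By \ref{converge} there
is an infinite $X\in M$ such that $y_\sigma=\lim_{n\in X}y_{\sigma,n}$ exists
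for every $\sigma$. Fix an injection
$\ell:\omega^{<\omega}\times\omega\to\omega$ in $M$ and write
\[\sigma*n=\sigma\conc n\conc 0^{\ell(\sigma,n)}.\]
Let $W$ be the least set containing $\langle\rangle$ and closed under
$\sigma\mapsto\sigma*n$ for $n\in X$. Let $T^*$ be the tree of initial segments
of the nodes $t_\sigma$, $\sigma\in W$. Then $T^*\in\p$ and $T^*\subseteq T$.
The splitting nodes of $T^*$ are exactly the $t_\sigma$ with $\sigma\in W$, and
for these $(T^*)_{t_\sigma}\subseteq S^\sigma$. For $\sigma\in W$ define the
closed set
\[K_\sigma=\{z\in 2^\omega:(\forall m)(\exists\tau\in W)
(\sigma\subseteq\tau\ \&\ z\rest m\subseteq h(\tau))\}.\]

We check that $T^*\Vdash\dot c\in K_{\langle\rangle}$. Suppose that a condition
$S\subseteq T^*$ forces $\nu\subseteq\dot c$. It has a splitting node
$t_\sigma$ with $\sigma\in W$ and $\lh(\sigma)\geq\lh(\nu)$. The condition
$S_{t_\sigma}$ is stronger than both $S$ and $S^\sigma$, so
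$\nu\subseteq h(\sigma)$.

It remains to show that $K_{\langle\rangle}$ is null. Let $z\in K_\sigma$ and
$z\rest m\neq y_\sigma\rest m$. For all but finitely many $n\in X$ the sequence
$h(\sigma*n)$ extends $y_\sigma\rest m$. So the witnesses $\tau$ for long
initial segments of $z$ extend $\sigma*n$ for one of the finitely many
remaining $n$. Hence $z\in K_{\sigma*n}$ for some $n\in X$. Since members of
$K_\sigma$ extend $h(\sigma)$, every $z\in K_{\langle\rangle}$ other than the
countably many points $y_\sigma$ extends $h(\sigma)$ for infinitely many
$\sigma\in W$. But $\sum_{\sigma\in W}2^{-\lh(\sigma)}<\infty$, as $\ell$ is
injective. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{corollary}
\label{exact}
Let $\kappa=\max(\gd,\gr)$. If $\non(\M)\leq\kappa$ and
$\cf([\kappa]^{\aleph_0},\subseteq)=\kappa$, then $\nc=\kappa$. The second
assumption holds whenever $\kappa<\aleph_\omega$. \qed
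\end{corollary}

\section{Linked forcing notions}
To apply \ref{lower} to a small $\sigma$-linked forcing notion we must know
that it adds an unbounded real. This is a question about Maharam algebras.

A complete Boolean algebra is a {\em Maharam algebra} if it carries a strictly
positive submeasure $\mu$, with $\mu(1)=1$, such that $\mu(a_n)\to 0$ whenever
$a_n$ decreases to $0$. A forcing notion has the {\em $\sigma$-finite chain
condition} if it is a countable union of sets with no infinite antichains. All
$\sigma$-linked forcing notions have this property. We use two theorems.
\begin{itemize}
\item (Todorcevic \cite{To}) A weakly distributive complete Boolean algebra
with the $\sigma$-finite chain condition is a Maharam algebra.
\item (Veli\v ckovi\'c \cite{Ve}; see also \cite[\S539]{Fr2}) An atomless
Maharam algebra adds a splitting real. That is, it has elements $b_j$
$(j<\omega)$ with $\bigvee_{j\in X}b_j=1$ and $\bigwedge_{j\in X}b_j=0$ for all
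infinite $X\subseteq\omega$.
\end{itemize}
The density of the Lebesgue measure algebra is $\cof(\N)$, by Cicho\'n,
Kamburelis and Pawlikowski \cite{CKP}. For measures one can argue with
independent sets of small measure and with slaloms. The next two lemmas replace
these tools.

\begin{lemma}
\label{mixing}
Let $(\B,\mu)$ be an atomless Maharam algebra. There is a nonzero $c\in\B$ such
that for every $\varepsilon>0$ there are $a_j\leq c$ $(j<\omega)$ with
$\mu(a_j)<\varepsilon$ and $\bigvee_{j\in X}a_j=c$ for all infinite
$X\subseteq\omega$.
\end{lemma}

\begin{proof}
Take $b_j$ as above and let $C$ be the countable subalgebra which they
generate. Let ${\cal K}$ be the closure in $[0,1]^{\B}$ of the set of functions
$x\mapsto\mu(x\wedge u)$, $u\in C$. Each $\nu\in{\cal K}$ is a submeasure with
$\nu\leq\mu$. Hence it is continuous along monotone sequences and countably
subadditive.

Fix a nonprincipal ultrafilter $U$ on $\omega$ and put
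$\nu'(x)=\lim_{j\to U}\nu(x\wedge b_j)$. If $\nu\in{\cal K}$ then
$\nu'\in{\cal K}$ and $\nu'\leq\nu$. Moreover $\nu(x)>0$ implies $\nu'(x)>0$.
Otherwise there would be an infinite $X$ with
$\sum_{j\in X}\nu(x\wedge b_j)<\nu(x)$, contradicting $\bigvee_{j\in X}b_j=1$.

Define $\nu_\alpha\in{\cal K}$ for $\alpha<\omega_1$ by $\nu_0=\mu$ and
$\nu_{\alpha+1}=\nu_\alpha'$, taking pointwise infima at limits. As $C$ is
countable, for some $\alpha$ the functions $\nu_\alpha$ and $\nu_{\alpha+1}$
agree on $C$. Then $\nu_\alpha(1)=0$. If not, we could choose $j_0<j_1<\ldots$
with $\nu_\alpha(b_{j_0}\wedge\cdots\wedge b_{j_k})>\nu_\alpha(1)/2$ for all
$k$, whereas $\bigwedge_k b_{j_k}=0$.

So there is a least $\gamma$ such that $\nu_\gamma$ is not strictly positive,
and it is a limit ordinal. Take $c\neq 0$ with $\nu_\gamma(c)=0$. Given
$\varepsilon$, choose $\beta<\gamma$ with $\nu_\beta(c)<\varepsilon$. Let $C'$
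be the countable algebra generated by $C\cup\{c\}$. Since
$\nu_\beta\in{\cal K}$, there are $u_j\in C$ with
$\mu(x\wedge u_j)\to\nu_\beta(x)$ for all $x\in C'$. Put $a_j=c\wedge u_j$.
Dropping finitely many terms, we have $\mu(a_j)<\varepsilon$ for all $j$.

Let $X$ be infinite, and put $d_k=c\setminus\bigvee_{j\in X\cap k}u_j\in C'$
and $d=\bigwedge_k d_k$. As $d\wedge u_j=0$ for $j\in X$, we have
\[\nu_\beta(d)\leq\nu_\beta(d_k)=\lim_{j\in X}\mu(d_k\wedge u_j)\leq
\mu(d_k\setminus d).\]
The right side tends to $0$ and $\nu_\beta$ is strictly positive. So $d=0$.
\end{proof}

\begin{definition}
\label{compact}
A family $\F$ of finite subsets of $\omega$ is {\em compact} if
$\emptyset\in\F$, $\F$ is closed under subsets, and no infinite set has all its
finite initial segments in $\F$. Its {\em rank} is its rank as a well founded
tree under end-extension. For $l<\omega$ let
\[\F^l=\{\emptyset\}\cup\{F\subseteq\omega\setminus l:
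(\exists a<l)(\{a\}\cup F\in\F)\}.\]
\end{definition}

If $\F\neq\{\emptyset\}$ is compact then $\F^l$ is compact and has smaller
rank, because it is a finite union of trees of smaller rank.

\begin{lemma}
\label{slalom}
Let $\F_n$ $(n<\omega)$ be compact families. Let ${\cal S}$ be a set of
sequences $S$ of finite subsets of $\omega$, each satisfying $S(n)\in\F_n$ for
all but finitely many $n$. If
$(\forall f\in\omega^\omega)(\exists S\in{\cal S})(\forall n)(f(n)\in S(n))$,
then $\|{\cal S}\|\geq\cof(\M)$.
\end{lemma}

\begin{proof}
Clearly $\|{\cal S}\|\geq\gd$. Fix $K:\omega\to\omega\setminus\{0\}$, and for
an interval $I$ write $K^I=\prod_{i\in I}K(i)$.

\begin{claim}
\label{decision}
For every compact $\F$ and all $m,l<\omega$ there are $m'>m$ and
$\psi:K^{[m,m')}\to\omega\setminus l$ with the following property. For each
$F\in\F$ there is $y\in K^{[m,m')}$ such that every $e$ with $\psi(e)\in F$
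agrees with $y$ at some coordinate.
\end{claim}

\noindent{\em Proof of the claim:} We use induction on the rank. For
$\F=\{\emptyset\}$ take $m'=m+1$ and $\psi$ constantly $l$. Otherwise put
$m_0=m+1$ and $l_0=l$. For $k<K(m)$ in turn, apply the inductive hypothesis to
$\F^{l_k},m_k,l_k$ to get $m_{k+1}$ and $\psi_k$, and let $l_{k+1}$ exceed all
values of $\psi_k$. Put $m'=m_{K(m)}$ and
\[\psi(e)=\psi_k(e\rest[m_k,m_{k+1})),\quad\mbox{where }k=e(m).\]
Let $F\in\F$. We may assume that $F$ meets the range of some $\psi_k$. Let
$k_0$ be the least such $k$ and put $y(m)=k_0$. For $k>k_0$ we have
$F\setminus l_k\in\F^{l_k}$, and we let $y\rest[m_k,m_{k+1})$ be given by the
inductive hypothesis for this set. The other values of $y$ are arbitrary.

If $\psi(e)\in F$ then $k=e(m)\geq k_0$. If $k=k_0$ then $e(m)=y(m)$. If
$k>k_0$ then $\psi(e)\in F\setminus l_k$, so $e$ and $y$ agree somewhere in
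$[m_k,m_{k+1})$. The claim is proved.
\medskip

By \ref{decision} we get consecutive intervals $I_n$ partitioning $\omega$ and
maps $\psi^n$ on $K^{I_n}$ which work for $\F_n$. For $S\in{\cal S}$ choose
$y_{K,S}\in\omega^\omega$ whose restriction to $I_n$ works for $S(n)$ whenever
$S(n)\in\F_n$. If $e\in\prod_i K(i)$, then some $S\in{\cal S}$ satisfies
$\psi^n(e\rest I_n)\in S(n)$ for all $n$, and so $e$ and $y_{K,S}$ agree
infinitely often.

Now let $K$ range over $\gd$ functions which are cofinal under everywhere
domination. We obtain at most $\|{\cal S}\|$ functions $y_{K,S}$ such that no
member of $\omega^\omega$ is eventually different from all of them. By
Bartoszy\'nski's theorem \cite[\S2.4]{BaJu}, the least size of such a family is
$\non(\M)$. Hence $\|{\cal S}\|\geq\max(\gd,\non(\M))=\cof(\M)$.
\end{proof}

\begin{theorem}
\label{maharam}
Every dense subset of an atomless Maharam algebra has size at least $\cof(\M)$.
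\end{theorem}

\begin{proof}
Let $D\subseteq\B\setminus\{0\}$ be dense. Take $c$ from \ref{mixing}, and let
$\langle a_{n,j}:j<\omega\rangle$ be given there for
$\varepsilon=2^{-n-2}\mu(c)$. By the continuity of $\mu$, the families
\[\F_n=\{\emptyset\}\cup\Bigl\{F\in[\omega]^{<\omega}:
\mu\Bigl(c\setminus\bigvee_{j\in F}a_{n,j}\Bigr)\geq 2^{-n}\Bigr\}\]
are compact. For $d\in D$ with $d\leq c$ put
$S_d(n)=\{j:d\wedge a_{n,j}=0\}$. This set is finite, and it belongs to $\F_n$
once $2^{-n}\leq\mu(d)$.

For $f\in\omega^\omega$ we have $\mu(\bigvee_n a_{n,f(n)})\leq\mu(c)/2$. So
some $d\in D$ lies below $c\setminus\bigvee_n a_{n,f(n)}$, and then
$f(n)\in S_d(n)$ for all $n$. Now apply \ref{slalom}.
\end{proof}

\begin{theorem}
\label{linked}
Let $\p$ be an atomless forcing notion which is $\sigma$-linked, or just has
the $\sigma$-finite chain condition.
\begin{enumerate}
\item If $\|\p\|<\cof(\M)$ then $\p$ adds an unbounded real.
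\item If $\|\p\|<\max(\gd,\min(\gr,\non(\M)))$ then $\p$ adds a Cohen real.
\end{enumerate}
\end{theorem}

\begin{proof}
1) Suppose that $p$ forces that there is no unbounded real. Let $\B$ be the
Boolean completion of $\{q\in\p:q\geq p\}$. It is atomless and inherits the
$\sigma$-finite chain condition. Being ccc and $\omega^\omega$-bounding, it is
weakly distributive. By Todorcevic's theorem it is a Maharam algebra. It has a
dense subset of size at most $\|\p\|$, contradicting \ref{maharam}.

2) The bound equals $\min(\cof(\M),\max(\gd,\gr))$. Use 1) and \ref{lower}.
\end{proof}

\begin{remark}
The bound in \ref{linked}(2) is at least $\max(\gd,\cov(\N))$. So in the Miller
model and in the random model, every atomless $\sigma$-linked forcing notion of
size less than the continuum adds a Cohen real, although
$\cov(\M)=\aleph_1$ in both. The bound cannot be replaced by $\gr$: in the
Silver model $\cof(\N)=\aleph_1<\gr$, so the measure algebra has a dense subset
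of size less than $\gr$.
\end{remark}

\section{Limits of the bounds}
We finish by showing that $\non(\M)$ and $\non(\N)$ cannot replace the bounds
of \ref{lower} and \ref{linked}(2). The forcing notion used here is a tree
forcing with norms, of the kind studied in \cite{RS2}. The partition property
behind \ref{preserve} is a tree version of theorems of Di Prisco, Llopis and
Todorcevic \cite{DLT} and of Shelah and Zapletal \cite{SZ2}. We include a
direct proof of the version we need.

\begin{theorem}
\label{model}
It is consistent that $\non(\M)=\non(\N)=\aleph_2$ and some atomless
$\sigma$-centered forcing notion of size $\aleph_1$ adds a dominating real and
no Cohen real.
\end{theorem}

\begin{proof}
We define consecutive nonempty finite intervals $I_n$ and finite sets $H_n$ by
induction. Given $H_i$ for $i<n$, put
\[N_n=\prod_{i<n}\|H_i\|,\qquad L_n=(n+1)\cdot 2^{2^{N_n}+1}.\]
Choose $I_n$ with $2^{\|I_n\|-1}\geq (L_n)^n$, and let $H_n$ consist of the
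sets $A\subseteq 2^{I_n}$ of size $2^{\|I_n\|-1}$. For $X\subseteq H_n$ let
\[\varphi_n(X)=\min\{\|Z\|:Z\subseteq 2^{I_n}\ \&\
(\forall A\in X)(Z\not\subseteq A)\}.\]
Then $\varphi_n$ is monotone and subadditive, vanishes only at $\emptyset$, and
$\varphi_n(H_n)>(L_n)^n$. The {\em norm} of a nonempty $X\subseteq H_n$ is
$\log_{L_n}\varphi_n(X)$. If $X$ is divided into at most $L_n$ pieces, then the
norm of one of them is at least the norm of $X$ minus $1$. The norm of a node
$s$ in a tree $T$ is the norm of $\suc_T(s)$.

We define a forcing notion $\q$:
\medskip

\noindent{\bf conditions} are trees $T\subseteq\bigcup_n\prod_{i<n}H_i$ without
maximal nodes such that the least norm of a node of $T(n)$ tends to infinity
with $n$;

\noindent{\bf the order} is reverse inclusion.
\medskip

Write $T\leq_k S$ if $S\subseteq T$ and every $s\in S$ with
$\suc_S(s)\neq\suc_T(s)$ has norm at least $k$ in $S$. If $T^k\leq_k T^{k+1}$
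for all $k$, then $\bigcap_k T^k\in\q$. Indeed, the intersection has no maximal
nodes, and on the levels where all norms of $T^k$ are at least $k$ they stay at
least $k$.

\begin{claim}
\label{proper}
For every $T\in\q$, $k<\omega$ and open dense $D\subseteq\q$ there are
$S\geq_k T$ and $n$ such that $S_s\in D$ for all $s\in S(n)$. Hence $\q$ is
proper and $\omega^\omega$-bounding. Moreover, $\q$ makes $2^\omega\cap\V$
meager and null.
\end{claim}

\noindent{\em Proof of the claim:} Call $s\in T$ good if the first assertion
holds for $T_s$, and bad otherwise. If all immediate successors of $s$ are
good, or the good ones form a set of norm at least $k$, then the union of their
witnesses shows that $s$ is good. So a bad node has a bad successor. If its
norm is at least $k+1$, then keeping only the bad successors lowers the norm by
at most $1$.

Suppose that the root is bad. Then the nodes all of whose initial segments are
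bad form a condition. Take a stronger $S\in D$ and $s\in S$ such that all norms
of $S$ from level $\lh(s)$ on are at least $k$. Then $T_s\leq_k S_s\in D$, so
$s$ is good, a contradiction. This proves the first assertion. Properness and
bounding follow by fusion, treating one dense set at each step.

Let $z\in 2^\omega$. Since $\varphi_n(\{A:z\rest I_n\notin A\})\leq 1$, we may
remove these $A$ from all successor sets of a given condition from some level
on, and still have a condition. So the generic branch
$\langle A_n:n<\omega\rangle$ satisfies
\[2^\omega\cap\V\subseteq\{z:(\forall^\infty n)(z\rest I_n\in A_n)\}.\]
The right side is a countable union of closed null sets. The claim is proved.

\begin{claim}
\label{preserve}
If $U$ is a selective ultrafilter, then $\q$ forces that $U$ generates an
ultrafilter.
\end{claim}

\noindent{\em Proof of the claim:} Let $T\in\q$ and let $\dot x$ be a name for
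a member of $2^\omega$. By \ref{proper} and fusion we may assume that for each
$j$ there is $\ell(j)$ such that $T_t$ decides $\dot x(j)$, say as $x_t(j)$,
for all $t\in T$ of length at least $\ell(j)$. We may also assume that $T(1)$
is a singleton.

For an interval $I\subseteq\omega$, an {\em $I$-trimming} is a tree
$S\subseteq T$ such that for $s\in S(n)$ we have
$\varphi_n(\suc_S(s))\geq\varphi_n(\suc_T(s))/L_n$ if $n\in I$, and
$\suc_S(s)=\suc_T(s)$ if $n\notin I$. Every trimming is an $\omega$-trimming
and a condition. The intersection of trimmings on adjacent intervals is a
trimming on their union. Downward induction on levels gives:
\begin{description}
\item[$(\dagger)$] if $m<m'$ and $g$ is a function on $T(m')$ with at most
$L_m$ values, then there is an $[m,m')$-trimming $S$ such that, for
$t\in S(m')$, the value $g(t)$ depends only on $t\rest m$.
\end{description}
Fix an infinite $Y\subseteq\omega$. We prove the following for all compact
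$\F$, by induction on the rank (see \ref{compact}).
\begin{description}
\item[$(*)_{\F}$] For each $m\geq 1$ there is $m'>m$ with this property. For
every function $g$ on $T(m')$ with at most $m$ values, there are an
$[m,m')$-trimming $S$, a set $J\subseteq Y\cap[m,m')$ with $J\notin\F$, and
functions $g',u$ on $T(m)$, such that for all $j\in J$ and $t\in S(m')$
\[\ell(j)\leq m',\qquad g(t)=g'(t\rest m),\qquad x_t(j)=u(t\rest m).\]
\end{description}
For $\F=\{\emptyset\}$ take $j\in Y\setminus m$, $J=\{j\}$ and
$m'>\max(j,\ell(j))$, and apply $(\dagger)$ to $t\mapsto(g(t),x_t(j))$.

Otherwise put $k=2^{N_m}+1$ and $m_0=L_m$. For $i<k$ let $m_{i+1}$ be given by
$(*)_{\F^{m_i}}$ for $m_i$, and put $m'=m_k$. Given $g$, start with $g_k=g$.
For $i=k-1,\ldots,0$ apply $(*)_{\F^{m_i}}$ to $g_{i+1}$, obtaining
$S^i,J_i,g_i',u_i$, and let $g_i=(g_i',u_i)$. This is allowed, since each $g_i$
has at most $m2^k\leq m_0$ values. Finally apply $(\dagger)$ to $g_0$ on
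$[m,m_0)$, and let $S$ be the intersection of the resulting trimming with all
the $S^i$.

For $t\in S(m')$, the value $g_0(t\rest m_0)$ records $g(t)$ and, for each
$i<k$, the common value of $x_t(j)$ over $j\in J_i$. So $g(t)$ depends only on
$t\rest m$, and there are $v_i:T(m)\to 2$ with $x_t(j)=v_i(t\rest m)$ for
$j\in J_i$. By the choice of $k$ we have $v_i=v_{i'}$ for some $i<i'$. Take
$a\in J_i$ and put $J=\{a\}\cup J_{i'}$. As $a<m_{i'}$ and
$J_{i'}\notin\F^{m_{i'}}$, we have $J\notin\F$. This proves $(*)_{\F}$.
\smallskip

Let ${\cal X}$ be the set of all $J\subseteq\omega$ for which there is an
$\omega$-trimming $S$ such that, for each $j\in J$, the value $x_t(j)$ is the
same for all $t\in S(\ell(j))$. It is closed under subsets. It is also
topologically closed, since the $\omega$-trimmings form a compact subset of
$2^T$. The family $\F={\cal X}\cap[Y]^{<\omega}$ is not compact, for otherwise
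$(*)_{\F}$ with $m=1$ would give a set both in and outside $\F$. Hence every
infinite $Y$ has an infinite subset in ${\cal X}$.

By a theorem of Mathias \cite{Ma}, for every analytic set of infinite subsets
of $\omega$ there is $Y\in U$ such that $[Y]^\omega$ is included in it or
disjoint from it. So there is $J\in U\cap{\cal X}$. The corresponding trimming
decides $\dot x\rest J$, and therefore forces that $\dot x$ is constant on a
member of $U$. The claim is proved.
\medskip

Now assume CH, fix a selective ultrafilter $U$, and iterate $\q$ with countable
support for $\omega_2$ steps. Countable support iterations of proper forcing
notions preserve $\omega^\omega$-bounding, and they preserve a P-point if all
iterands do \cite[\S\S6.2, 6.3]{BaJu}. In a proper $\omega^\omega$-bounding
extension, an ultrafilter generated by $U$ is both a P-point and a Q-point, so
it is selective. By \ref{preserve} and induction, $U$ generates a selective
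ultrafilter at every stage, including the last. Cardinals are preserved, and
every set of $\aleph_1$ reals appears at an intermediate stage. So
$\non(\M)=\non(\N)=\aleph_2$ by \ref{proper}.

In the final model consider Mathias forcing relative to the ultrafilter
generated by $U$. It is atomless and $\sigma$-centered, and it adds a
dominating real. Since the ultrafilter is selective, it has the Laver property
and so adds no Cohen real (see \cite{Ha}). The conditions whose infinite part
belongs to $U$ form a dense set of size $\aleph_1$.
\end{proof}

\begin{corollary}
\label{cichon}
Assume that ZFC is consistent. For each of the ten invariants ${\mathfrak j}$
of Cicho\'n's diagram the following are equivalent:
\begin{description}
\item[(a)] ZFC proves that every forcing notion of size $<{\mathfrak j}$ which
adds an unbounded real adds a Cohen real;
\item[(b)] ZFC proves that every atomless $\sigma$-linked forcing notion of
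size $<{\mathfrak j}$ adds a Cohen real;
\item[(c)] ${\mathfrak j}$ is one of $\add(\N)$, $\cov(\N)$, $\add(\M)$,
${\mathfrak b}$, $\cov(\M)$, $\gd$.
\end{description}
\end{corollary}

\begin{proof}
The six cardinals in (c) are at most $\max(\gd,\cov(\N))$, so \ref{lower} and
\ref{linked} apply. The other four equal $\aleph_2$ in the model of
\ref{model}.
\end{proof}

\end{document}
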